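\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expn}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Fr}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\ch}{\chi'_{\mathrm{list}}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2}\par\nopagebreak\smallskip}

\title{Matchings in hypergraphs of arbitrary uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pippenger's theorem provides almost perfect matchings in regular hypergraphs with small codegrees, as long as the uniformity is fixed. We determine, up to an absolute constant factor, how large a matching is guaranteed when the uniformity, the maximum degree and the maximum codegree are all arbitrary. In almost the whole range we also prove a corresponding result on list edge-colourings, which extends a theorem of Kahn.
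\end{abstract}

\maketitle

\section{Introduction}

All hypergraphs in this paper are finite and may have repeated edges. A \emph{$k$-graph} is a hypergraph $\cH$ in which every edge has exactly $k$ vertices. We write $e(\cH)$ for the number of edges and $\nu(\cH)$ for the largest size of a \emph{matching}, that is, of a family of edges no two of which meet. The \emph{chromatic index} $\chi'(\cH)$ is the least number of matchings into which the edges can be partitioned. The \emph{list chromatic index} $\ch(\cH)$ is the least $\ell$ such that, whenever every edge is given a list of $\ell$ colours, the edges can be coloured from their lists so that all colour classes are matchings. Thus
\begin{equation}\label{eq:chain}
e(\cH)/\nu(\cH)\le \chi'(\cH)\le \ch(\cH).
\end{equation}

Many packing problems ask for a large matching in a hypergraph about which little is known beyond its degrees and codegrees. When $k$ is fixed, R\"odl's nibble method~\cite{rodl} shows that this information can suffice to find an almost perfect matching. When $k$ is large, as for designs with large blocks or for large sets of orthogonal Latin squares, almost perfect matchings need not exist. It is then natural to ask how large a matching the degrees and codegrees still guarantee. We answer this question up to an absolute constant factor, for all values of the parameters.

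We recall the classical results in Section~\ref{sub:bounded} and the known results for growing uniformity in Section~\ref{sub:growing}. Our theorems are stated in Section~\ref{sub:results}.

\subsection{Bounded uniformity}\label{sub:bounded}
Let $\Delta(\cH)$ be the largest number of edges through one vertex, and let $\Delta^c(\cH)$ be the largest number of edges through two distinct vertices. We call $\cH$ \emph{linear} if $\Delta^c(\cH)\le 1$. If $\cH$ is a $k$-graph with $\Delta(\cH)\le D$, then a greedy colouring shows that all three quantities in~\eqref{eq:chain} are at most~$kD$.

Small codegrees allow one to remove the factor~$k$. For matchings in almost regular hypergraphs this is due to Frankl and R\"odl~\cite{FR} and to Pippenger (see~\cite{furedi}). Pippenger and Spencer~\cite{PS} proved it for the chromatic index, and Kahn for list colourings.

\begin{theorem}[Kahn~\cite{kahn}]\label{thm:kahn}
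For all $k\in\mathbb N$ and $\eps>0$ there is $R_0$ such that every $k$-graph $\cH$ with $\Delta(\cH)\le D$ and $\Delta^c(\cH)\le D/R_0$ satisfies $\ch(\cH)\le(1+\eps)D$.
\end{theorem}

The error terms in these results have been studied intensively, see for instance~\cite{AKSp,GK,MR} and the survey~\cite{survey}. In this line of work, $k$ is a constant.

\subsection{Growing uniformity}\label{sub:growing}
Suppose now that $\Delta(\cH)\le D$ and $\Delta^c(\cH)\le C$, put $R:=D/C$, and allow $k$ to grow with~$R$. The closest earlier work is by Alon, Bollob\'as, Kim and Vu~\cite{ABKV}. They proved that the $n$ vertices of a $D$-regular $k$-graph can be covered by $(1+o(1))n/k$ edges if $k=o(\log D)$ and $C=o(D/(\eul^{2k}\log D))$. They also showed that this can fail, even for linear hypergraphs, when $k$ is a large multiple of $\log D$.

For larger $k$, one can apply general results to the line graph of~$\cH$. This graph has maximum degree less than $kD$, and each of its neighbourhoods spans at most $(1/k+k/R)(kD)^2$ edges. The theorems on locally sparse graphs of Ajtai, Koml\'os and Szemer\'edi~\cite{AKSz}, Alon, Krivelevich and Sudakov~\cite{AKSu} and Vu~\cite{vu} therefore improve the greedy bound by a factor of order
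\begin{equation}\label{eq:oldgain}
\log\min\{k,R/k\}.
\end{equation}
More is known if any two vertices of a graph of maximum degree $\Delta$ have at most $\zeta\Delta$ common neighbours. Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} gained a factor $(1-o(1))\log\Delta$ for the independence number when $\zeta\le(2\log\Delta)^{-7}$. Bradshaw, Dhawan, Methuku and Wigal~\cite{BDMW} proved a colouring version with a larger power of the logarithm, and bounded the chromatic number by $(\zeta^{1/32}+o(1))\Delta$ for small~$\zeta$. For linear $k$-graphs, these results gain a logarithmic factor provided that both $k$ and $D/k$ exceed a suitable power of $\log D$.

\subsection{Arbitrary uniformity}\label{sub:results}
Let $f(k,D,C)$ be the supremum of $e(\cH)/\nu(\cH)$ over all non-empty $k$-graphs $\cH$ with $\Delta(\cH)\le D$ and $\Delta^c(\cH)\le C$. There are three natural ways to make this ratio large. A star gives~$D$. For $k\le R$, a random hypergraph with repeated edges gives order $kD/\log R$, and a finite plane with repeated edges gives order~$k^2C$. Our main result says that no hypergraph is substantially worse than these three.

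\begin{theorem}\label{thm:main}
There are absolute constants $c_1,c_2>0$ such that for all integers $k,D\ge2$ and $1\le C\le D$, we have $c_1\Psi\le f(k,D,C)\le c_2\Psi$, where
\[
\Psi:=\min\left\{kD,\; D+\frac{kD}{\log(2D/C)}+k^2C\right\}.
\]
\end{theorem}

Thus, for $k\le R$, the correct gain over the greedy bound has order
\[
\min\{k,\ \log R,\ R/k\}.
\]
In particular, a $D$-regular $k$-graph has a matching which covers a proportion of its vertices of order at least $\min\{1,(\log R)/k,R/k^2\}$. The behaviour changes at $k\approx\log R$ and at $k\approx R/\log R$. At both points the gain has order $\log R$, whereas \eqref{eq:oldgain} gives $\log\log R$. Even for linear hypergraphs, both points lie outside the range in which \cite{BDMW,CJMS} gain a logarithmic factor.

Unless $k$ is very close to $R$, we obtain a much more precise statement, which holds for list colourings. To see what to expect, suppose that a random greedy matching has covered a proportion $\gamma$ of the vertices. An edge should then still be available with probability about $(1-\gamma)^k$. The degrees have therefore dropped to the level of the codegrees when $\gamma\approx 1-R^{-1/k}$. We show that all colour classes can be pushed to this point simultaneously.

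\begin{theorem}\label{thm:list}
For every $\eps>0$ there is $R_0$ such that the following holds for all $R\ge R_0$, $C\ge1$ and $2\le k\le R/\log^4R$, where $D:=RC$. Every $k$-graph $\cH$ with $\Delta(\cH)\le D$ and $\Delta^c(\cH)\le C$ satisfies
\[
\ch(\cH)\le \left\lceil\frac{(1+\eps)D}{1-R^{-1/k}}\right\rceil .
\]
\end{theorem}

Note that $R_0$ does not depend on~$k$. For $k=o(\log R)$ we recover the conclusion of Theorem~\ref{thm:kahn}. When $k/\log R\to\infty$, the bound is $(1+o(1))kD/\log R$, and if also $k\le R^{o(1)}$, then Lemma~\ref{lem:random} shows that this is optimal up to a factor $2+o(1)$. By Theorem~\ref{thm:main}, the bound always has the right order of magnitude, and it becomes false when $k$ is a large multiple of $R/\log R$.

We leave two questions open. We do not determine $f(k,D,C)$ asymptotically; in particular, we do not know whether almost perfect matchings are guaranteed when $k$ is a small constant multiple of $\log R$. Moreover, for $R/\log^4R<k<R$ our upper bound applies only to $e(\cH)/\nu(\cH)$ and not to the chromatic index.

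Section~\ref{sec:prelim} contains the tools we need. The upper bounds are proved in Section~\ref{sec:proof} and the lower bound in Section~\ref{sec:constr}. Section~\ref{sec:apps} gives two applications.

\section{Preliminaries}\label{sec:prelim}

We use the Lov\'asz local lemma in its symmetric form (see~\cite{AS}).

\begin{lemma}[Local lemma]\label{lem:LLL}
Consider finitely many events, each of which has probability at most $p$ and is mutually independent of all but at most $m$ of the others. If $\eul p(m+1)\le1$, then with positive probability none of them occurs.
\end{lemma}

Partial colourings will be completed by means of the following result.

\begin{theorem}[Haxell~\cite{haxell}]\label{thm:haxell}
Let $m>0$. Suppose that every vertex $x$ of a graph has a list of at least $2m$ colours, each of which appears in the lists of at most $m$ neighbours of~$x$. Then the graph can be properly coloured from these lists.
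\end{theorem}

We also need two concentration inequalities. The first is Hoeffding's bound for negatively correlated variables.

\begin{lemma}[see~\cite{PaS}]\label{lem:hoeffding}
Let $X_1,\dots,X_m$ take values in $\{0,1\}$, let $\pi\in[0,1]$, and suppose that $\prob{X_i=1\text{ for all }i\in I}\le\pi^{|I|}$ for every $I\subseteq[m]$. Then for all $b\ge m$ and $\lambda>0$,
\[
\prob{X_1+\dots+X_m\ge\pi b+\lambda}\le\exp(-2\lambda^2/b).
\]
\end{lemma}

For independent variables, passing to complements gives a bound on the lower tail as well. The second inequality is a one-sided version of the method of bounded differences. We include the standard proof.

\begin{lemma}\label{lem:monotone}
Let $X_1,\dots,X_m$ be independent Bernoulli variables with means $p_1,\dots,p_m$. Let $X$ be a function of them which is non-increasing in each variable, and suppose that changing $X_i$ changes $X$ by at most~$b_i$. If $\sum_ip_ib_i^2\le\sigma^2$, then for all $\lambda>0$,
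\[
\prob{X\ge\expn X+\lambda}\le\exp\left(-\lambda^2/(2\sigma^2)\right).
\]
\end{lemma}

\begin{proof}
The $i$th increment of the exposure martingale of $X$ equals $b_i'(p_i-X_i)$, where $b_i'\in[0,b_i]$ is determined by $X_1,\dots,X_{i-1}$. For $s\ge0$ we have
\[
\expn{\eul^{s(p_i-X_i)}}\le\exp\left(p_i(s-1+\eul^{-s})\right)\le\exp(p_is^2/2).
\]
Hence $\expn{\eul^{s(X-\expn X)}}\le\exp(s^2\sigma^2/2)$. Now apply Markov's inequality with $s=\lambda/\sigma^2$.
\end{proof}

For a real matrix $P$, we denote the operator norm by $\|P\|$ and the Frobenius norm by $\Fr P$. Recall that $|\operatorname{tr}(PQ)|\le\Fr P\Fr Q$, and that $\Fr{PQ}$ is at most both $\Fr P\|Q\|$ and $\|P\|\Fr Q$. Logarithms are natural. A hierarchy such as $1/R\ll\beta\ll\eps$ means that $\beta$ is sufficiently small in terms of $\eps$, and $R$ is sufficiently large in terms of~$\beta$.

\section{Proof of the upper bounds}\label{sec:proof}

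We begin with an outline. Both of our arguments proceed in rounds. In each round, some edges are activated at random and the edges meeting them are removed. The difficulty for large $k$ is that a single activated edge can remove a sizeable proportion of the edges at a vertex. This proportion is at most $k/R$ at the start, but the codegree condition alone does not keep it small once the degrees have dropped.

For Theorem~\ref{thm:list}, we therefore also follow the number of edges which contain a given vertex and meet a given edge. These numbers control the fluctuations of the degrees, and also their own fluctuations. The colouring procedure is a variant of Kahn's~\cite{kahn}, and following such common neighbourhoods through a nibble is an idea used in~\cite{CJMS}.

When $k$ is close to $R$, these quantities are no longer sufficiently concentrated, and we use linear algebra instead. We show that the adjacency matrix of the line graph is the sum of a matrix $W$ of small Frobenius norm and a matrix $Z$ of small operator norm. (Splittings of this kind are familiar from regularity lemmas, see~\cite{FK}.) We then run a nibble in which the vertex weights are martingales, as in Johansson's work~\cite{johansson}. As in~\cite{AKSz}, the loss in each round is a count of triangles. The new point is that the triangles can be charged to a second weighted graph built from $W$, and that this graph can be controlled by the very same estimate. Only first moments are needed.

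We first carry out this second argument, in the setting of general graphs.

\begin{theorem}\label{thm:spectral}
Let $G$ be a graph on $N$ vertices, and let $A$ be the sum of its adjacency matrix and the identity matrix. Suppose that all row sums of $A$ are at most $\Delta$, that $t\ge1$, and that $A=W+Z$ for real symmetric matrices with
\[
\Fr W^2\le\Delta N/t\qquad\text{and}\qquad\|Z\|\le\eul^{-t}\Delta .
\]
Then $G$ has an independent set of size at least $2^{-10}tN/\Delta$.
\end{theorem}

\begin{proof}
Let $V:=V(G)$, and let $\Gamma(x)$ denote the closed neighbourhood of~$x$. Write $W=W_1+W_2$, where $W_1$ retains the entries of $W$ of absolute value at most $1$ and $W_2$ retains the others. Define symmetric non-negative matrices $B$ and $K$ by
\[
B(x,y):=W_1(x,y)^2+|W_2(x,y)|\qquad\text{and}\qquad K:=A+tB.
\]
Since $B(x,y)=\min\{W(x,y)^2,|W(x,y)|\}$ and $\Fr A^2\le\Delta N$, we have
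\begin{equation}\label{eq:K}
\sum_{x,y}K(x,y)\le2\Delta N,\qquad\Fr K\le2\sqrt{t\Delta N},\qquad\Fr{A+W_1}\le2\sqrt{\Delta N}.
\end{equation}

For $w\colon V\to\mathbb R_{\ge0}$, let $w(V):=\sum_xw(x)$ and
\[
\Phi(w):=w(V)-2w^{\mathsf T}Kw .
\]
Call $w$ \emph{light} if $(Kw)(x)\le1/2$ for every $x$ with $w(x)>0$. If $x$ violates this condition, then setting $w(x)$ to zero changes $\Phi$ by
\[
-w(x)+4w(x)(Kw)(x)-2K(x,x)w(x)^2\ge-w(x)+2w(x)(Kw)(x)>0 .
\]
By repeating this, we can make any $w$ light without increasing a weight and without decreasing~$\Phi$. We refer to this operation as \emph{trimming}.

We next bound a weighted count of triangles. Fix a light $w$ whose values are at most~$\omega$. For symmetric matrices $P,Q$, put
\[
\langle P,Q\rangle:=\sum_{x,y,z}w(x)w(y)w(z)K(x,y)P(y,z)Q(z,x),
\]
and let $T(w):=\langle A,A\rangle$. This form is bilinear and symmetric, and $A-W_1=W_2+Z$. Thus
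\[
T(w)=\langle W_1,W_1\rangle+\langle A+W_1,W_2\rangle+\langle A+W_1,Z\rangle .
\]
For the first term we use $2W_1(y,z)W_1(z,x)\le W_1(y,z)^2+W_1(z,x)^2$ and the symmetry between $x$ and~$y$. For the second we use that the entries of $A+W_1$ have absolute value at most~$2$. As $w$ is light, these two terms add up to at most
\[
\sum_{x,z}w(x)w(z)\left(W_1(z,x)^2+2|W_2(z,x)|\right)(Kw)(x)\le w^{\mathsf T}Bw\le\frac{w^{\mathsf T}Kw}{t}\le\frac{w(V)}{2t}.
\]
The third term equals $\operatorname{tr}(\Omega K\Omega(A+W_1)\Omega Z)$, where $\Omega$ is the diagonal matrix with entries~$w(x)$. It is therefore at most $\omega^3\Fr K\Fr{A+W_1}\|Z\|$. With~\eqref{eq:K}, we obtain
\begin{equation}\label{eq:triangles}
T(w)\le\frac{w(V)}{2t}+4\sqrt t\,\eul^{-t}\omega^3\Delta^2N .
\end{equation}

We now define a random sequence $w_0,w_1,\dots$ of light functions. Let $w_0$ arise by trimming the constant function $1/(8\Delta)$. By~\eqref{eq:K}, we have $\Phi(w_0)\ge N/(16\Delta)$. In round $i\ge0$, activate every vertex $x$ independently with probability $w_i(x)$. Let $I_i$ be the set of activated vertices which have no activated neighbour. If $w_i(x)>0$, then no vertex of $\Gamma(x)$ is activated with probability
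\[
q(x):=\prod_{z\in\Gamma(x)}(1-w_i(z))\ge1-(Aw_i)(x)\ge1/2 .
\]
Put $w'(x):=w_i(x)/q(x)$ if $w_i(x)>0$ and no vertex of $\Gamma(x)$ is activated, and put $w'(x):=0$ otherwise. Let $w_{i+1}$ arise by trimming~$w'$.

An activated vertex and its neighbours have weight zero in all later rounds. Hence the sets $I_i$ are disjoint and their union is independent. Moreover,
\begin{equation}\label{eq:gain}
\expn{|I_i|\mid w_i}\ge w_i(V)/2\ge\Phi(w_i)/2 .
\end{equation}

It remains to show that $\Phi$ decreases slowly. We have $\expn{w'(x)\mid w_i}=w_i(x)$. For all $x,y$ of positive weight, including $x=y$, we also have
\[
\expn{w'(x)w'(y)\mid w_i}=\frac{w_i(x)w_i(y)}{\prod_{z\in\Gamma(x)\cap\Gamma(y)}(1-w_i(z))}\le w_i(x)w_i(y)\Big(1+2\sum_{z\in\Gamma(x)\cap\Gamma(y)}w_i(z)\Big),
\]
because the last sum is at most $1/2$. It follows that
\begin{equation}\label{eq:drift}
\expn{\Phi(w_{i+1})}\ge\expn{\Phi(w_i)}-4\expn{T(w_i)}.
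\end{equation}
Suppose that $i\le t/16$. Then $\expn{w_i(V)}\le N/(8\Delta)$. Since weights at most double in each round, \eqref{eq:triangles} applies to $w_i$ with $\omega=2^i/(8\Delta)$, for which $\omega^3\le\eul^{t/4}/(512\Delta^3)$. Using $t^{3/2}\le\eul^{3t/4}$, we get
\[
\expn{T(w_i)}\le\frac{N}{16t\Delta}+\frac{N}{128t\Delta}\le\frac N{8t\Delta}.
\]
By~\eqref{eq:drift}, we thus have $\expn{\Phi(w_i)}\ge N/(32\Delta)$ for all integers $0\le i\le t/16$. There are at least $t/16$ such integers, so by~\eqref{eq:gain} the expected size of $\bigcup_{i\le t/16}I_i$ is at least $2^{-10}tN/\Delta$.
\end{proof}

Line graphs admit the required splitting because we can move between the edges and the vertices of a hypergraph without changing the non-zero eigenvalues.

\begin{cor}\label{cor:large}
For all $k\ge2$ and $D,C\ge1$, we have $f(k,D,C)\le2^{10}\max\{4k^2C,\,kD/\log k\}$.
\end{cor}

\begin{proof}
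Let $\cH$ be a $k$-graph with $N$ edges, $\Delta(\cH)\le D$ and $\Delta^c(\cH)\le C$. Put $\Delta:=kD$ and $t:=\min\{D/(4kC),\log k\}$. We have to show that $\nu(\cH)\ge2^{-10}tN/\Delta$. By the greedy bound, we may assume that $t\ge1$.

Let $M$ be the incidence matrix of $\cH$, with rows indexed by vertices and columns by edges. Then $(M^{\mathsf T}M)(x,y)=|x\cap y|$ for edges $x,y$. Moreover, $MM^{\mathsf T}$ is the sum of the diagonal matrix of degrees and a matrix $Q$ which has zero diagonal and whose other entries are the codegrees. Double counting gives
\[
\sum_{x,y}|x\cap y|(|x\cap y|-1)=\Fr Q^2\le C\sum_{u,v}Q(u,v)\le k^2CN .
\]
For the line graph of $\cH$, the matrix $A$ in Theorem~\ref{thm:spectral} is given by $A(x,y)=\min\{1,|x\cap y|\}$. Its row sums are at most $\Delta$, and the identity above yields $\Fr{A-M^{\mathsf T}M}\le\Fr Q$.

Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $M^{\mathsf T}M$. Let $Z$ be the symmetric matrix with the same eigenvectors and with eigenvalues $\min\{\lambda_i,D\}$. Then $\|Z\|\le D\le\eul^{-t}\Delta$. The matrices $M^{\mathsf T}M$ and $MM^{\mathsf T}$ have the same non-zero eigenvalues. So if $\mu_1\ge\mu_2\ge\dots$ are the eigenvalues of $Q$, then Weyl's inequality gives $\lambda_i\le D+\mu_i$ whenever $\lambda_i>0$. Therefore
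\[
\Fr{M^{\mathsf T}M-Z}^2=\sum_{i\colon\lambda_i>D}(\lambda_i-D)^2\le\sum_i\mu_i^2=\Fr Q^2 .
\]
Thus $W:=A-Z$ satisfies $\Fr W^2\le4\Fr Q^2\le4k^2CN\le\Delta N/t$, and Theorem~\ref{thm:spectral} applies.
\end{proof}

We turn to list colourings. The proof has three steps.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We may assume that $\eps\le1$. Choose $\beta$ such that $1/R\ll\beta\ll\eps$, and put
\[
\gamma:=1-R^{-1/k},\quad\kappa:=1-3\beta,\quad\theta:=\frac\beta{2k},\quad\eta:=\frac{\beta^2}{8\log R},\quad\tau:=\frac1{\log^4R}.
\]
For $x\ge 0$, the function $1-\eul^{-x}$ is concave and lies between $x/(1+x)$ and $\min\{1,x\}$. Hence
\begin{equation}\label{eq:gamma}
\gamma\le\min\Big\{1,\frac{\log R}k\Big\},\qquad\frac1\gamma\le1+\frac k{\log R},\qquad(1-\beta)\gamma\le1-R^{-(1-\beta)/k}.
\end{equation}

During the proof, we consider assignments of lists $L(x)$ to the edges $x$ which are still uncoloured. For a colour $a$, let $\cH_a$ consist of the uncoloured edges whose list contains~$a$. We call the assignment \emph{$(\ell,d,c)$-bounded} if all lists have size at least $\ell$, and $\Delta(\cH_a)\le d$ and $\Delta^c(\cH_a)\le c$ for every colour~$a$. For a vertex $v$, let $S_a(v)$ be the set of edges of $\cH_a$ which contain~$v$. For an edge $y$ of $\cH_a$ with $v\notin y$, let $S_a(v,y)$ be the set of edges in $S_a(v)$ which meet~$y$. An $(\ell,d,c)$-bounded assignment is \emph{$(\ell,d,c)$-good} if all the sets $S_a(v,y)$ have size at most~$\tau d$. Shortening the lists to size $\lceil\ell\rceil$ preserves both properties, and we do this before each random experiment.

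The given assignment is $((1+\eps)D/\gamma,D,C)$-bounded.

\step{1}{Sparsifying the lists}
We first make all parameters polynomial in~$R$. Suppose that the current assignment is $(\ell,d,c)$-bounded, where $d=Rc$, $c>R$ and $\gamma/2\le d/\ell\le1$. By~\eqref{eq:gamma}, we have $c\le d\le\ell\le4kd\le4c^3$. Let $\xi:=c^{-1/3}$, and retain each colour of each list independently with probability~$1/2$. We wish to obtain an assignment which is
\[
\left((1-\xi)\ell/2,\ (1+\xi)d/2,\ (1+\xi)c/2\right)\text{-bounded.}
\]
By Lemma~\ref{lem:hoeffding}, each list size, degree or codegree violates its bound with probability at most $\exp(-c^{1/3}/2)$. Each of these events is determined by at most $5c^3$ random choices, and each choice affects at most $1+k+\binom k2\le c^2$ events. So the local lemma provides such an assignment.

We repeat this until $c\le R$. The relation $d=Rc$ is preserved, and each repetition multiplies $c$ by at most~$2/3$. Hence the values of $\xi$ add up to at most $8R^{-1/3}$. The ratio $d/\ell$ starts at $\gamma/(1+\eps)$ and so stays between $\gamma/2$ and $\kappa(1-\beta)\gamma$. We end with an $(\ell_0,d_0,c)$-bounded assignment, where
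\begin{equation}\label{eq:start}
1\le c\le R,\qquad d_0=Rc,\qquad d_0/\ell_0\le\kappa(1-\beta)\gamma .
\end{equation}
This assignment is $(\ell_0,d_0,c)$-good, since $|S_a(v,y)|\le kc\le\tau d_0$. The value of $c$ is fixed from now on.

\step{2}{One round of colouring}
Suppose that the current assignment is $(\ell,d,c)$-good and that, with $\rho:=d/\ell$, we have
\begin{equation}\label{eq:hyp}
R^{\beta/2}c\le d\le R^2\qquad\text{and}\qquad1/(2k)<\rho\le\gamma .
\end{equation}
We will properly colour some edges and shrink the lists of the others, so that no remaining list contains a colour used on an intersecting edge. The new assignment will be $(\ell',d',c)$-good, where $d'>0$ and
\begin{equation}\label{eq:round}
\ell'=(1-\eta)(1-\theta)^k\ell,\qquad\kappa-\frac{d'}{\ell'}\ge\frac{\kappa-\rho}{1-\theta}.
\end{equation}

Let $p:=\theta/d$ and $q:=(1-\theta)^k\ge1-\beta/2$. Note that $(1-p)^d\ge1-\theta$ and $p\ell=\theta/\rho\le\beta$. For $a\in L(x)$, let $n(x,a)\le kd$ be the number of edges of $\cH_a$ which meet $x$, including $x$ itself. We \emph{activate} the pair $(x,a)$ with probability $p$, and we \emph{discard} it with probability
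\[
1-q(1-p)^{-n(x,a)}\in[0,k\theta].
\]
All these choices are independent. We say that $x$ \emph{wins} $a$ if $(x,a)$ is activated and $(y,a)$ is not activated for any other edge $y$ meeting~$x$. We say that $x$ \emph{keeps} $a$ if $(x,a)$ is not discarded and $(y,a)$ is not activated for any edge $y$ meeting $x$, including $y=x$. Then $x$ wins $a$ with probability at least $pq$, and keeps $a$ with probability exactly~$q$.

Every edge which wins some colour receives one such colour. The new list of any other edge consists of the colours which it keeps. This creates no conflicts, so we only have to check the parameters. Put
\[
\pi:=(1-pq)^{\ell-1},\qquad\mu:=(1+\eta)^2(1-\theta)^{k-1}\pi,\qquad d':=\mu d .
\]
The number $pq(\ell-1)$ lies between $(1-\beta)p\ell$ and $\beta$, so $1/2\le\pi\le1-(1-2\beta)p\ell$. By~\eqref{eq:gamma}, we also have $4\eta\rho\le\beta\theta$. With $\ell'$ as in~\eqref{eq:round}, this gives
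\[
\frac{d'}{\ell'}\le\frac{(1+4\eta)\pi\rho}{1-\theta}\le\frac{\rho-(1-2\beta)\theta+4\eta\rho}{1-\theta}\le\frac{\rho-\kappa\theta}{1-\theta},
\]
which is the inequality in~\eqref{eq:round}.

There are two kinds of bad events. The first is that an edge $x$ keeps fewer than $\ell'$ colours. Different colours behave independently, so by Lemma~\ref{lem:hoeffding} this has probability at most $\exp(-\eta^2\ell/2)\le R^{-20}$.

For the second kind, let either $S=S_a(v)$ and $b=d$, or $S=S_a(v,y)$ and $b=\tau d$. In both cases, $|S|\le b$ and $1\le c\le\tau b$. The bad event is that more than $\mu b$ edges of $S$ keep $a$ and stay uncoloured. To bound its probability, we first expose the choices involving the colour~$a$. Let $S'$ be the set of edges in $S$ which keep~$a$.

If $(x,a)$ is activated for some $x\in S_a(v)$, then $S'$ is empty. We therefore condition on the complementary event, which has probability at least $1-\theta$. The conditional expectation of $|S'|$ is at most $(1-\theta)^{k-1}b$, and $|S'|$ is a non-increasing function of the indicators of the remaining activations and discards. Discarding $(x,a)$ with $x\in S$ changes $|S'|$ by at most~$1$. Activating $(g,a)$, where $v\notin g$, changes it by at most the number $b_g$ of edges in $S$ which meet~$g$.

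Consider $x,x'\in S$, possibly equal. An edge $g$ of $\cH_a$ which avoids $v$ and meets both $x$ and $x'$ contains some vertex $u\in x\setminus\{v\}$. Given $u$, there are at most $d$ such edges if $u\in x'$, and at most $|S_a(u,x')|\le\tau d$ otherwise. Also, each $u\neq v$ lies in at most $c$ edges of~$S$. Hence
\[
\sum_gb_g^2\le\sum_{x,x'\in S}\big((|x\cap x'|-1)d+k\tau d\big)\le kd(bc+\tau b^2).
\]
It follows that
\[
p\sum_gb_g^2+k\theta|S|\le k\theta(bc+\tau b^2+b)\le\tau b^2 .
\]
Let $b':=(1+\eta)(1-\theta)^{k-1}b$. Lemma~\ref{lem:monotone} with $\lambda=\eta b/2$ now shows that
\[
\prob{|S'|>b'}\le\exp\Big(-\frac{\eta^2}{8\tau}\Big)=\exp\Big(-\frac{\beta^4\log^2R}{512}\Big)\le R^{-21}.
\]

Next, fix an outcome for the colour $a$ with $|S'|\le b'$, and expose the other colours. All edges of $S'$ contain $v$, so each colour is won by at most one of them. Thus, for every $I\subseteq S'$, the probability that all edges of $I$ stay uncoloured is
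\[
\prod_{a'\ne a}\Big(1-\sum_{x\in I}\prob{x\text{ wins }a'}\Big)\le\prod_{x\in I}\ \prod_{a'\in L(x)\setminus\{a\}}(1-pq)\le\pi^{|I|}.
\]
By Lemma~\ref{lem:hoeffding}, more than $(1+\eta)\pi b'=\mu b$ edges of $S'$ stay uncoloured with probability at most $\exp(-\eta^2b'/2)\le R^{-21}$. So bad events of the second kind also have probability at most~$R^{-20}$.

Finally, we count dependencies. By~\eqref{eq:hyp}, all lists have size at most $2kd+1\le R^3$. Call a pair $(g,a')$ \emph{relevant} to an edge $x$ if $a'\in L(x)\cap L(g)$ and $g$ meets~$x$. Each bad event concerns at most $d$ edges (namely $x$, or the edges of $S$), and is determined by the at most $R^8$ pairs relevant to them. Each pair is relevant to at most $kd\le R^3$ edges, and at most $1+R^3k(1+kd)\le R^8$ bad events concern a given edge. Hence each bad event is mutually independent of all but at most $R^{19}$ others. By the local lemma, there is an outcome in which no bad event occurs, and then the new assignment is $(\ell',d',c)$-good.

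\step{3}{Iterating and completing the colouring}
Suppose that we have applied Step~2 exactly $i$ times, and that the resulting assignment is $(\ell_i,d_i,c)$-good. Write $\rho_i:=d_i/\ell_i$. By \eqref{eq:round}, \eqref{eq:start} and~\eqref{eq:gamma},
\[
\kappa>\kappa-\rho_i\ge\frac{\kappa-\rho_0}{(1-\theta)^i}\ge\frac{\kappa R^{-(1-\beta)/k}}{(1-\theta)^i}.
\]
Hence $\rho_i\le\rho_0\le\gamma$ and $(1-\theta)^{ki}\ge R^{\beta-1}$. The latter implies $i\le(2\log R)/\beta$, and so $(1-\eta)^i\ge1/2$. Since $\ell_0\ge d_0/\gamma\ge kRc/\log R$, we deduce that
\[
\ell_i=(1-\eta)^i(1-\theta)^{ki}\ell_0\ge\frac{kR^\beta c}{2\log R}.
\]
If $\rho_i>1/(2k)$, it follows that $R^{\beta/2}c\le d_i\le\rho_0\ell_0\le R^2$. Then \eqref{eq:hyp} holds, and we can apply Step~2 once more.

As $i$ is bounded, we eventually reach an assignment with $\ell_i\ge2kd_i$. Each colour in the list of an uncoloured edge then appears in the lists of at most $kd_i$ edges meeting it. We complete the colouring by applying Theorem~\ref{thm:haxell} to the line graph of the uncoloured edges.
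\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $R:=D/C$, and let $R_0$ be a sufficiently large absolute constant. We always have $f(k,D,C)\le kD$, and this suffices if $R<R_0$. If $R\ge R_0$ and $k\le\sqrt R$, then \eqref{eq:chain}, Theorem~\ref{thm:list} with $\eps=1$, and~\eqref{eq:gamma} give $f(k,D,C)\le3(D+kD/\log R)$. If $R\ge R_0$ and $k>\sqrt R$, then $4\log k\ge\log(2R)$, and the bound follows from Corollary~\ref{cor:large}.
\end{proof}

\section{Constructions}\label{sec:constr}

We now check that stars, planes and random hypergraphs give a matching lower bound for all values of the parameters. These examples are of a standard kind. We start with the random one.

\begin{lemma}\label{lem:random}
Suppose $1/d\ll\eps$ and $2\le k\le d$, where $d$ is an integer. Then there is a linear $k$-graph $\cH$ with $\Delta(\cH)\le d$ and
\[
\frac{e(\cH)}{\nu(\cH)}\ge(1-\eps)\frac{kd}{2\log(kd)}.
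\]
\end{lemma}

\begin{proof}
Let $\eta:=\eps/3$, and let $n$ be large in terms of~$d$. Choose $m:=\lfloor(1-\eta)dn/k\rfloor$ edges independently and uniformly from the $k$-subsets of~$[n]$. Put $s:=\lceil2n\log(kd)/k^2\rceil+1$. A random edge avoids $ik$ given vertices with probability at most $\exp(-ik^2/n)$, and $\eul m/s\le kd/2$. So the expected number of matchings of size $s$ is at most
\[
(\eul m/s)^s\exp\left(-k^2s(s-1)/(2n)\right)\le2^{-s}\le1/2 .
\]

Now delete every edge which contains a vertex of degree greater than $d$, or which shares two vertices with another edge. By Chernoff's bound, a given edge is deleted with probability at most $k\exp(-\eta^2d/2)+mk^4/n^2\le\eta/4$. Hence, with probability at least $3/4$, at most $\eta m$ edges are deleted. So some outcome gives a linear $k$-graph of maximum degree at most $d$ which has at least $(1-\eta)m$ edges and no matching of size~$s$.
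\end{proof}

If we take $C$ copies of every edge of such a hypergraph, then the maximum degree, the maximum codegree and the ratio $e(\cH)/\nu(\cH)$ are all multiplied by~$C$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Write $f:=f(k,D,C)$ and $R:=D/C$. Since
\[
\Psi\le D+\min\{kD,k^2C\}+\min\{kD,kD/\log(2R)\},
\]
it suffices to bound each of these three terms by a constant multiple of~$f$. A family of $D$ edges which share one vertex and are otherwise disjoint shows that $f\ge D$. This also settles the case $k=2$, so let $k\ge3$.

For the second term, choose a prime $s$ with $k/2\le s\le k-1$. Put
\[
j:=\min\{s,\lfloor D/2\rfloor\}\qquad\text{and}\qquad\mu:=\min\{C,\lfloor D/(2j)\rfloor\}.
\]
Let $P\subseteq\mathbb F_s^2$ be the union of $j$ parabolas of the form $y=x^2+b$. Then $|P|=sj$, and every line contains at most $2j$ points of~$P$. We take the lines of $\mathbb F_s^2$ as vertices. For each point of $P$, we take $\mu$ copies of the set of $s+1$ lines through it, and we extend each copy to size $k$ using new vertices of degree one. The resulting $k$-graph has degrees at most $D$ and codegrees at most $C$, and any two of its $sj\mu$ edges meet. If $j=\lfloor D/2\rfloor$, then $sj\mu\ge kD/6$. Otherwise, $sj\mu\ge\min\{s^2C,sD/4\}$. In both cases, $f\ge\min\{kD,k^2C\}/8$.

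For the third term, let $R_0$ be a sufficiently large absolute constant. If $R\le\max\{k,R_0\}$, then $kD\le R_0\min\{kD,k^2C\}\le8R_0f$. Otherwise, we apply Lemma~\ref{lem:random} with $d=\lfloor R\rfloor$ and $\eps=1/3$, and take $C$ copies of every edge. This gives $f\ge kD/(12\log R)$.
\end{proof}

\section{Applications}\label{sec:apps}

We close with two settings in which the uniformity naturally grows with the other parameters.

\subsection{Designs with large blocks}
Consider a hypergraph on $n$ vertices in which every pair of vertices lies in at most $\lambda$ edges. Bounding its chromatic index is a problem of Erd\H os which extends the Erd\H os--Faber--Lov\'asz conjecture. Without restrictions on the edge sizes, the answer is about $\lambda n$, and it is attained by projective planes with repeated lines~\cite{KKKMO}. For $k$-graphs with $k\le n^{1/3}$, the estimate~\eqref{eq:oldgain} gives $O(\lambda n/\log k)$. We obtain the following.

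\begin{cor}
Suppose that $n$ is sufficiently large and $2\le k\le\sqrt n/\log^2n$. Then every $k$-graph $\cH$ on $n$ vertices with $\Delta^c(\cH)\le\lambda$, where $\lambda\ge1$, satisfies
\[
\ch(\cH)\le\frac{7\lambda n}{\min\{k,\log n\}}.
\]
\end{cor}

\begin{proof}
Let $R:=\lceil n/(k-1)\rceil$, so that $\Delta(\cH)\le\lambda R$. We have $\sqrt n\le n/k\le R\le n$, and hence $k\le R/\log^4R$. By Theorem~\ref{thm:list} and~\eqref{eq:gamma},
\[
\ch(\cH)\le(1+o(1))\lambda R\Big(1+\frac k{\log R}\Big)\le(2+o(1))\lambda n\Big(\frac1k+\frac2{\log n}\Big).\qedhere
\]
\end{proof}

In particular, if $k=O(\log n)$, then the blocks of any $2$-$(n,k,\lambda)$ design can be partitioned into $O(\lambda n/k)$ partial parallel classes. This is within a constant factor of the number of classes in a resolution.

\subsection{Orthogonal Latin squares}
Suppose we are given $m$ mutually orthogonal Latin squares of order~$n$. A \emph{common partial transversal} is a set of cells no two of which share a row, a column, or a symbol in one of the squares. We associate with each cell the set consisting of its row, its column and its $m$ symbols. This gives a linear $n$-regular $(m+2)$-graph with $n^2$ edges, whose matchings are the common partial transversals. Theorem~\ref{thm:list} thus has the following consequence.

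\begin{cor}
Suppose $1/n\ll\eps$ and $m+2\le n/\log^4n$. Then the cells of any $m$ mutually orthogonal Latin squares of order $n$ can be partitioned into at most $(1+\eps)n/(1-n^{-1/(m+2)})$ common partial transversals.
\end{cor}

For example, if $K$ is fixed and $m\le K\log n$, then there is a common partial transversal with at least $(1-\eul^{-1/K}-o(1))n$ cells.

\begin{thebibliography}{99}

\bibitem{AKSz}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi, \emph{A note on Ramsey numbers}, J. Combin. Theory Ser.~A~\textbf{29} (1980), 354--360.

\bibitem{ABKV}
N.~Alon, B.~Bollob\'as, J.~H.~Kim, and V.~H.~Vu, \emph{Economical covers with geometric applications}, Proc. London Math. Soc.~\textbf{86} (2003), 273--301.

\bibitem{AKSp}
N.~Alon, J.~H.~Kim, and J.~Spencer, \emph{Nearly perfect matchings in regular simple hypergraphs}, Israel J. Math.~\textbf{100} (1997), 171--187.

\bibitem{AKSu}
N.~Alon, M.~Krivelevich, and B.~Sudakov, \emph{Coloring graphs with sparse neighborhoods}, J. Combin. Theory Ser.~B~\textbf{77} (1999), 73--82.

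\bibitem{AS}
N.~Alon and J.~H.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{BDMW}
P.~Bradshaw, A.~Dhawan, A.~Methuku, and M.~C.~Wigal, \emph{Toward Vu's conjecture}, preprint (2025).

\bibitem{CJMS}
M.~Campos, M.~Jenssen, M.~Michelen, and J.~Sahasrabudhe, \emph{A new lower bound for sphere packing}, arXiv:2312.10026 (2023).

\bibitem{FR}
P.~Frankl and V.~R\"odl, \emph{Near perfect coverings in graphs and hypergraphs}, European J. Combin.~\textbf{6} (1985), 317--326.

\bibitem{FK}
A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica~\textbf{19} (1999), 175--220.

\bibitem{furedi}
Z.~F\"uredi, \emph{Matchings and covers in hypergraphs}, Graphs Combin.~\textbf{4} (1988), 115--206.

\bibitem{GK}
S.~Gould and T.~Kelly, \emph{Advancing the R\"odl nibble: new bounds on matchings and the list chromatic index of hypergraphs}, arXiv:2511.11375 (2025).

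\bibitem{haxell}
P.~E.~Haxell, \emph{A note on vertex list colouring}, Combin. Probab. Comput.~\textbf{10} (2001), 345--347.

\bibitem{johansson}
A.~Johansson, \emph{Asymptotic choice number for triangle free graphs}, DIMACS technical report (1996).

\bibitem{kahn}
J.~Kahn, \emph{Asymptotically good list-colorings}, J. Combin. Theory Ser.~A~\textbf{73} (1996), 1--59.

\bibitem{survey}
D.~Y.~Kang, T.~Kelly, D.~K\"uhn, A.~Methuku, and D.~Osthus, \emph{Graph and hypergraph colouring via nibble methods: a survey}, arXiv:2106.13733 (2021).

\bibitem{KKKMO}
D.~Y.~Kang, T.~Kelly, D.~K\"uhn, A.~Methuku, and D.~Osthus, \emph{Solution to a problem of Erd\H os on the chromatic index of hypergraphs with bounded codegree}, arXiv:2110.06181 (2021).

\bibitem{MR}
M.~Molloy and B.~Reed, \emph{Near-optimal list colorings}, Random Structures Algorithms~\textbf{17} (2000), 376--402.

\bibitem{PaS}
A.~Panconesi and A.~Srinivasan, \emph{Randomized distributed edge coloring via an extension of the Chernoff--Hoeffding bounds}, SIAM J. Comput.~\textbf{26} (1997), 350--368.

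\bibitem{PS}
N.~Pippenger and J.~Spencer, \emph{Asymptotic behavior of the chromatic index for hypergraphs}, J. Combin. Theory Ser.~A~\textbf{51} (1989), 24--42.

\bibitem{rodl}
V.~R\"odl, \emph{On a packing and covering problem}, European J. Combin.~\textbf{6} (1985), 69--78.

\bibitem{vu}
V.~H.~Vu, \emph{A general upper bound on the list chromatic number of locally sparse graphs}, Combin. Probab. Comput.~\textbf{11} (2002), 103--111.

\end{thebibliography}

\end{document}
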